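# Functional reducibility one proposition at a time: a short proof of Palmgren's interpretation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palmgren proved that intuitionistic ramified type theory, with functional reducibility and relativized dependent choice, can be interpreted in Martin-Löf type theory with a sequence of universes. His proof of reducibility turns a relation into an extensional function between two auxiliary setoids, and then turns the function back into a relation. We give a self-contained proof that constructs neither the auxiliary setoids nor the function between them. It uses a two-line lemma about the size of a single proposition. We also show that functional reducibility is equivalent to a pointwise principle that does not mention functions.

## 1. Previous work and what is new

Russell's reducibility axiom makes ramified type theory impredicative. Palmgren [1] introduced an intuitionistic ramified type theory, IRTT, which assumes reducibility only for total functional relations. He justified it predicatively, together with a dependent choice scheme RDC, by interpreting it in Martin-Löf type theory (MLTT). Section 2 recalls the definitions.

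**Theorem** (Palmgren [1, Theorem 3.4]). *IRTT + RDC has a propositions-as-types interpretation in intensional MLTT with universes $U_0,U_1,\dots$. Each sort $A$ becomes a type in $U_{|A|}$ with an equivalence relation valued in $U_{\|A\|}$. Arithmetic has its standard meaning, formulas of level $k$ become types in $U_k$, and theorems become inhabited types.*

Palmgren's is the only earlier proof that I know. General setoid models of extensional type theory [2, 3] use stronger background theories and much longer constructions.

The proof in [1] uses four tools concerning setoids, that is, types with an equivalence relation:

1. exponentials of arbitrary setoids, with a formula for their universe levels (Lemma 2.2);
2. a setoid $\widehat M$ attached to each subset $M$;
3. unique choice for setoids (Theorem 2.3);
4. dependent choice for setoids (Theorem 2.4).

To reduce a map from $X$ to $Y$, it obtains an extensional function $\widehat X\to\widehat Y$ by unique choice, forms the graph of that function, and compares the graph with the given map.

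**What is new.** We keep Palmgren's model and simplify its verification.

- Functional reducibility is proved separately for each proposition $(a,b)\in F$. Tools 2 and 3 disappear, and we never have to show that a witness depends extensionally on anything.
- All that remains of tool 1 is the definition of a power sort. Tool 4 is replaced by iterating an ordinary function.
- One induction supplies the invariance proofs required by abstraction terms, the equality rules, and the compatibility with substitution. These points are left implicit in [1].

The proof uses only the rules of MLTT and quotes no result. Section 4, which the proof does not need, shows that the pointwise principle is equivalent to functional reducibility.

**Credit for the ingredients.** Restricting to extensional predicates goes back to Takeuti and Gandy [4]. Allowing many translations and proving that any two agree is a device of Oury and of Winterhalter, Sozeau and Tabareau [5]. Lemma 2 is a propositions-as-types form of Rosolini's dominance axiom; see [6]. Smallness up to equivalence is familiar from univalent foundations [7].

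## 2. The two theories

### MLTT

As in [1], the target theory has $\Pi$, $\Sigma$, $+$, intensional identity types $\mathrm{Id}$, and cumulative universes $U_0:U_1:U_2:\cdots$ closed under these operations. The universe $U_0$ contains the empty type $N_0$, the unit type $N_1$ and the natural numbers $N$. There are no further axioms. Within MLTT, logical words denote the corresponding types. In particular, "there is" means $\Sigma$.

### IRTT

The sorts, with their levels and equality levels, are:

| Sort | Level $\lvert\cdot\rvert$ | Equality level $\lVert\cdot\rVert$ |
|---|---|---|
| $\mathbf 1,\ \mathbf N$ | $0$ | $0$ |
| $A\times B$ | $\max(\lvert A\rvert,\lvert B\rvert)$ | $\max(\lVert A\rVert,\lVert B\rVert)$ |
| $\mathbf P_nA$ | $\max(n+1,\lvert A\rvert)$ | $\max(n,\lvert A\rvert)$ |

Thus $\|A\|\le |A|$.

Terms are built from variables, $\star$, $0$, $S$, $+$, $\cdot$, pairing, projections and abstraction. If $\varphi$ has level $k$, the abstraction $\{x:A\mid\varphi\}_k$ has sort $\mathbf P_kA$. The atomic formulas of level $k$ are:

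- $\bot$;
- $s=_At$, where $|A|\le k$;
- $s\in t$, where $s:A$, $t:\mathbf P_nA$ and $n\le k$.

Formulas of level $k$ are generated from these by $\land,\lor,\Rightarrow$ and quantifiers over sorts of level at most $k$.

The logic is many-sorted intuitionistic logic. The *basic axioms* are:

- equality is an equivalence relation respected by the operations and by membership;
- $z=_{\mathbf 1}\star$, $\ \pi_i\langle x_1,x_2\rangle=x_i$, and $\langle\pi_1z,\pi_2z\rangle=z$;
- the Peano axioms, with induction for all formulas;
- extensionality: $\forall z\,(z\in X\Leftrightarrow z\in Y)\Rightarrow X=Y$;
- comprehension: $z\in\{x:A\mid\varphi\}_k\Leftrightarrow\varphi[z/x]$.

Call $F:\mathbf P_r(A\times B)$ a *map* from $X:\mathbf P_mA$ to $Y:\mathbf P_nB$ if, for all $x,y,y'$:

- **(M1)** $\langle x,y\rangle\in F\Rightarrow x\in X\land y\in Y$;
- **(M2)** $\langle x,y\rangle\in F\land\langle x,y'\rangle\in F\Rightarrow y=y'$;
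- **(M3)** $x\in X\Rightarrow\exists y\,(y\in Y\land\langle x,y\rangle\in F)$.

IRTT consists of the basic axioms and the scheme of functional reducibility:

**FR.** Every such map has the same elements as some $G:\mathbf P_k(A\times B)$, where $k=\max(\|B\|,m,n)$.

The scheme of relativized dependent choice is:

**RDC.** Let $D:\mathbf P_mA$, $R:\mathbf P_n(A\times A)$ and $a\in D$. Suppose that for every $x\in D$ there is $y\in D$ with $\langle x,y\rangle\in R$. Then there is a map $F:\mathbf P_{|A|}(\mathbf N\times A)$ from $\{i:\mathbf N\mid\top\}_0$ to $D$ such that $\langle0,a\rangle\in F$ and, for all $i,y,z$,
$$\langle i,y\rangle\in F\land\langle i+1,z\rangle\in F\Rightarrow\langle y,z\rangle\in R.$$

## 3. Proof of the theorem

Inductions on sorts, expressions and derivations are external. All other reasoning takes place in MLTT.

### Step 1. Sorts

We define a type $[A]$ and a relation $\sim$ on it by recursion on $A$. Put $[\mathbf 1]=N_1$ and $[\mathbf N]=N$, with $\sim$ the identity type. Put $[A\times B]=[A]\times[B]$, with $\sim$ defined componentwise.

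A predicate $P$ on $[A]$ is *invariant* if
$$\mathrm{Inv}(P):=\prod_{a,a':[A]}\bigl(a\sim a'\to(Pa\leftrightarrow Pa')\bigr)$$
holds. For power sorts, put
$$[\mathbf P_nA]:=\sum_{P:[A]\to U_n}\mathrm{Inv}(P),\qquad a\in X:=(\pi_1X)(a),\qquad X\sim Y:=\prod_{a:[A]}(a\in X\leftrightarrow a\in Y).$$

By induction, each $\sim$ is an equivalence relation, and
$$[A]:U_{|A|},\qquad (a\sim a'):U_{\|A\|}\quad\text{for }a,a':[A].\tag{1}$$
The base and product cases are immediate. For a power sort, $\mathrm{Inv}(P)$ and $X\sim Y$ lie in $U_{\max(n,|A|)}$, while $[A]\to U_n$ lies in $U_{\max(n+1,|A|)}$.

### Step 2. Logic and the basic axioms

Let $e$ be a term or formula whose free variables are among $\vec x$. A *translation of $e$ over $\vec x$* is an expression in the context $x_i:[A_i]$ obtained as follows.

- Read the variables, constants, arithmetic operations, pairing and projections as their counterparts in MLTT. Read $=$ as $\sim$, and $\in$ as in Step 1.
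- Read $\bot,\land,\lor,\Rightarrow,\forall,\exists$ as $N_0,\times,+,\to,\Pi,\Sigma$.
- Read $\{z:A\mid\varphi\}_k$ as $(\lambda z.P,h)$, where $P$ translates $\varphi$ over $\vec x,z$ and $h$ is **any** proof of $\mathrm{Inv}(\lambda z.P)$ in the context $\vec x$.

By (1) and cumulativity, each formation rule of IRTT becomes a valid typing rule. So terms of sort $A$ translate into $[A]$, and formulas of level $k$ into $U_k$.

Translations are closed under substitution: if $u$ translates $e$ and $w$ translates $t$, then $u[w/z]$ translates $e[t/z]$. This is because substitution takes invariance proofs to invariance proofs, and we allow all of them. For the same reason, a translation over $\vec x$ is also one over any longer list.

Between translations of formulas, let $\sim$ mean $\leftrightarrow$.

**Lemma 1.** *Every such $e$ has a translation over $\vec x$. If $u,v$ are any two, then $\vec x\sim\vec y$ (componentwise) implies $u(\vec x)\sim v(\vec y)$.*

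*Proof.* Induct on $e$, for all lists $\vec x$ at once. Variables and constants are immediate. The constructors that bind no variable all respect $\sim$:

- the arithmetic operations, because functions respect $\mathrm{Id}$;
- pairing and projections, by definition;
- equality, by symmetry and transitivity;
- the connectives, by propositional logic;
- membership, because $a\sim a'$ and $X\sim X'$ give $a\in X\leftrightarrow a'\in X\leftrightarrow a'\in X'$.

Now let $e$ be $\forall z\,\varphi$, $\exists z\,\varphi$ or $\{z\mid\varphi\}_k$. By induction $\varphi$ has a translation, and any two translations $P,Q$ satisfy
$$\vec x\sim\vec y\ \to\ z\sim z'\ \to\ \bigl(P(\vec x,z)\leftrightarrow Q(\vec y,z')\bigr).$$
Taking $Q=P$ and $\vec y=\vec x$ shows that $\lambda z.P$ is invariant, so $e$ has a translation.

Taking instead $z'=z$ shows that $\vec x\sim\vec y$ implies $\prod_z(P(\vec x,z)\leftrightarrow Q(\vec y,z))$. This makes the two $\Pi$-types equivalent, and likewise the two $\Sigma$-types. For the two abstractions it is the definition of $\sim$, whatever proofs they carry. ∎

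Fix the interpretation by choosing, from the inside out, an invariance proof for each abstraction term over its free variables. By Lemma 1, we may replace the translation of a formula by any other when proving it.

Soundness of natural deduction follows by induction on derivations. At each inference, use the same translation for repeated formulas, use $P[w/z]$ for an instance $\varphi[t/z]$, and translate side formulas without the eigenvariable. The inference is then an introduction or elimination rule of MLTT. A variable that disappears at an inference can be instantiated, since every sort has a closed term, built from $\star$, $0$, pairs and $\{x\mid\bot\}_k$.

The basic axioms hold as follows.

- The equality axioms follow from Step 1 and Lemma 1.
- The unit axiom follows by $N_1$-elimination. The product axioms compute to instances of reflexivity.
- The equations for $+$ and $\cdot$ are their recursive definitions, and induction is $N$-elimination. The predecessor function shows that $S$ is injective. Transport in the family $N\to U_0$ with $0\mapsto N_1$ and $Si\mapsto N_0$ gives $0\ne Si$.
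- Extensionality is the definition of $\sim$ on a power sort.
- Comprehension has a translation that computes to $P\leftrightarrow P$.

### Step 3. Functional reducibility

Call a type $Q$ *$k$-small* if $\sum_{Q':U_k}(Q\leftrightarrow Q')$ holds.

**Lemma 2.** *Let $P:U_k$, and let $Q$ be any type that implies $P$. If $P$ implies that $Q$ is $k$-small, then $Q$ is $k$-small.*

*Proof.* For each $p:P$ the hypothesis gives $Q_p:U_k$ with $Q\leftrightarrow Q_p$. The type $\sum_{p:P}Q_p$ lies in $U_k$ and implies $Q$. Conversely, a proof of $Q$ yields first some $p:P$ and then a proof of $Q_p$. ∎

Let $F$ be a map from $X:[\mathbf P_mA]$ to $Y:[\mathbf P_nB]$, and let $k\ge\max(m,\|B\|)$. This includes the value of $k$ in FR.

Fix $a:[A]$ and $b:[B]$. By (M1), the proposition $(a,b)\in F$ implies $a\in X$, which lies in $U_k$. Assuming $a\in X$, (M3) gives $c$ with $(a,c)\in F$. Then
$$(a,b)\in F\ \leftrightarrow\ b\sim c,$$
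from left to right by (M2), and from right to left by invariance of $F$. The right side lies in $U_k$ by (1). By Lemma 2, $(a,b)\in F$ is therefore $k$-small without the assumption $a\in X$.

By $\Sigma$-elimination we now have a term
$$s:\prod_{z:[A\times B]}\ \sum_{Q':U_k}(z\in F\leftrightarrow Q').$$
Put $G(z):=\pi_1(s\,z)$. This predicate is $U_k$-valued and equivalent to membership in $F$. It is invariant because $z\sim z'$ gives
$$G(z)\leftrightarrow z\in F\leftrightarrow z'\in F\leftrightarrow G(z').$$
So it defines the element of $[\mathbf P_k(A\times B)]$ that FR requires.

### Step 4. Dependent choice

Assume the hypotheses of RDC, and let $T:=\sum_{x:[A]}(x\in D)$. Pairing and projecting the given proofs yields $t_0:T$ with first component $a$, and a function $g:T\to T$ such that $(\pi_1t,\pi_1(g\,t))\in R$ for all $t$.

Define $t_{i+1}:=g(t_i)$ by recursion, and let $a_i:=\pi_1t_i$. Then $a_0=a$, $\ a_i\in D$ and $(a_i,a_{i+1})\in R$. Put
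$$F(i,b):=(a_i\sim b).$$
This lies in $U_{\|A\|}$, hence in $U_{|A|}$. It is invariant in $i$ by $\mathrm{Id}$-elimination, and in $b$ because $\sim$ is an equivalence relation.

Invariance of $D$ gives (M1). Symmetry and transitivity give (M2). The witness $a_i$ gives (M3), and reflexivity gives $F(0,a)$. Finally, if $a_i\sim y$ and $a_{i+1}\sim z$, then $(y,z)\in R$ by invariance of $R$.

This verifies RDC and proves the theorem. ∎

**Remark.** Step 3 uses only that the two relations $\sim$ are equivalence relations, and that membership in $X$ and equality on $B$ are $U_k$-valued. It therefore also proves Palmgren's reducibility theorem for arbitrary setoids [1, Theorem 3.3], with a bound that does not involve the level of $Y$.

Unfolded, our witness is $\sum_{p:\,a\in X}(b\sim c(a,p))$, a reduced form of his graph. Here $c$ is just a projection of the proof of (M3). We do not need to know that it respects $\sim$, is independent of $p$, or is unique.

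## 4. The pointwise principle is equivalent to FR

Elements of $\mathbf P_k\mathbf 1$ represent propositions of level $k$. So the principle behind Step 3 can be stated in the language of IRTT.

**Pointwise reducibility (PR).** For $X:\mathbf P_kC$ and $F:\mathbf P_rC$ with $F\subseteq X$,
$$(\forall z\in X)(\exists u:\mathbf P_k\mathbf 1)(z\in F\Leftrightarrow\star\in u)\ \Rightarrow\ (\exists G:\mathbf P_kC)(\forall z:C)(z\in F\Leftrightarrow z\in G).$$

**Proposition.** *Over the basic axioms, the schemes FR and PR are equivalent.*

*Proof.* Assume PR. By recursion on $B$, equality on $B$ is equivalent to a formula $E_B$ of level $\|B\|$. Use equality at the base sorts, the conjunction of the component formulas at products, and having the same elements at power sorts.

Let $F,X,k$ be as in FR. Then $F\subseteq X':=\{z:A\times B\mid\pi_1z\in X\}_k$. Given $z\in X'$, take $c$ with $\langle\pi_1z,c\rangle\in F$, and put $u=\{w:\mathbf 1\mid E_B(\pi_2z,c)\}_k$. By (M2) and the equality axioms, $z\in F\Leftrightarrow\star\in u$. So PR applied to $X'$ and $F$ gives FR.

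Conversely, assume FR and the hypotheses of PR. We use a characteristic map (compare [1, §4]). Let
$$H=\{w:C\times\mathbf P_k\mathbf 1\mid \pi_1w\in X\land(\pi_1w\in F\Leftrightarrow\star\in\pi_2w)\}_{\max(k,r)}.$$
This is a map from $X$ to $\{u:\mathbf P_k\mathbf 1\mid\top\}_0$. Indeed, (M1) is immediate, (M2) follows from extensionality and the unit axiom, and (M3) is the hypothesis.

Since $\|\mathbf P_k\mathbf 1\|=k$, FR gives $H':\mathbf P_k(C\times\mathbf P_k\mathbf 1)$ with the same elements as $H$. Put
$$G=\{z:C\mid\langle z,\{w:\mathbf 1\mid\top\}_k\rangle\in H'\}_k.$$
Then $z\in G\Leftrightarrow(z\in X\land z\in F)\Leftrightarrow z\in F$. ∎
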